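\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lis}{lis}

\title{Stretched Exponential Asymptotics for Pattern-Avoiding Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_n(\sigma)$ denote the number of $n$-cycles whose one-line notation avoids the pattern $\sigma$. Stanley asked in 2007 for these numbers when $\sigma$ has length three. We find the order of $\log(4^n/c_n(\sigma))$ for all six such patterns. It is $\Theta(n^{1/7})$ for $132$, $213$, $231$, and $312$, and it is $n^{1/3}$, up to a power of $\log n$, for $123$ and $321$. More generally, we prove that $c_n(\sigma)=k^{2n}\exp(-n^{1/3+o(1)})$ for both monotone patterns of each length $k+1\ge3$. It follows that a conjecture of B\'ona and Cory on the relative sizes of the numbers $c_n(\sigma)$ fails for every sufficiently large $n$.
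\end{abstract}

\maketitle

\section{Introduction}

For $\pi\in S_n$ and a pattern $\sigma$, write $N_\sigma(\pi)$ for the number of subsequences of $\pi(1)\cdots\pi(n)$ that are ordered like $\sigma$. If $N_\sigma(\pi)=0$, then $\pi$ \textit{avoids} $\sigma$. These notions depend on one-line notation, and it has been difficult to relate them to cycle type.

One approach is through moments. Gaetz and Ryba \cite{GR} and Gaetz and Pierson \cite{GP} proved that the moments of $N_\sigma$ on a conjugacy class are polynomials in $n$ and the numbers of short cycles. For increasing $\sigma$, Iskander \cite{I} obtained closed forms for the character coefficients of $N_\sigma$ and used them to measure how short cycles change the expected number of increasing subsequences. Moments of fixed order, however, say little about the very rare event $N_\sigma=0$.

For a partition $\rho$, let $c_\rho(\sigma)$ be the number of $\sigma$-avoiding permutations of cycle type $\rho$, and put $c_n(\sigma):=c_{(n)}(\sigma)$. In 2007, Stanley asked for $c_n(\sigma)$ when $\sigma\in S_3$ (see \cite{BC}). Archer and Elizalde \cite{AE} and B\'ona and Cory \cite{BC} enumerated the cycles avoiding all but one of the \textit{pairs} of such patterns. For a single pattern, the published estimates leave an exponential gap below the trivial bound $4^n$.

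\begin{theorem}[Archer--Graves--Laudone \cite{AGL}, Laudone \cite{L}]
The growth rate of $c_n(\sigma)$ is at least $2.6$ for $\sigma\in\{123,132,213\}$, at least $3$ for $\sigma\in\{231,312\}$, and at least $3.141$ for $\sigma=321$.
\end{theorem}

\noindent
Taking inverses and conjugating by the reversal show that $c_n(231)=c_n(312)$ and $c_n(132)=c_n(213)$. Computation suggested the following ordering of the four distinct sequences \cite[Section~5]{BC}.

\begin{conjecture}[B\'ona--Cory]\label{bc-conj}
For all $n$, we have $c_n(123)\ge c_n(132)\ge c_n(321)\ge c_n(231)$.
\end{conjecture}

Our two main theorems determine the stretched exponential correction to $c_n(\sigma)$. The first gives its exact order for the nonmonotone patterns of length three.

\begin{theorem}\label{main-1}
Let $\sigma\in\{132,213,231,312\}$. There are constants $c,C>0$ such that for all large $n$,
\[
4^n\exp(-Cn^{1/7})\le c_n(\sigma)\le 4^n\exp(-cn^{1/7}).
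\]
\end{theorem}

\noindent
The second applies to monotone patterns of every length, where the exponent is different.

\begin{theorem}\label{main-2}
Let $k\ge2$, and let $\sigma$ be the increasing or the decreasing pattern of length $k+1$. There are constants $c,C>0$ such that for all large $n$,
\[
k^{2n}\exp\bigl(-Cn^{1/3}(\log n)^{11}\bigr)\le c_n(\sigma)\le k^{2n}\exp(-cn^{1/3}).
\]
\end{theorem}

\noindent
We expect that the logarithmic factor can be removed, but we do not prove this. Together, the theorems show that the sequence conjectured to be smallest eventually overtakes the one conjectured to be largest.

\begin{corollary}\label{bc-cor}
If $\sigma\in S_3$ is nonmonotone and $\sigma'\in S_3$ is monotone, then $c_n(\sigma)/c_n(\sigma')=\exp(n^{1/3+o(1)})$. In particular, the first and last inequalities of Conjecture~\ref{bc-conj} fail for all large $n$, while the middle one holds for all large $n$.
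\end{corollary}

\noindent
Theorem~\ref{main-2} also measures the dependence between cycle type and the length $\lis(\pi)$ of a longest increasing subsequence, at the bottom of its range.

\begin{corollary}\label{lis-cor}
Fix $k\ge2$, and let $\pi\in S_n$ be uniformly random. Then
\[
\frac{\Pr[\lis(\pi)\le k\mid \pi\text{ is an $n$-cycle}]}{\Pr[\lis(\pi)\le k]}=\exp(-n^{1/3+o(1)}).
\]
\end{corollary}

\noindent
For some patterns, the estimates extend to other conjugacy classes.

\begin{corollary}\label{class-cor}
Fix $\ell\ge1$, and let $\sigma$ be $231$, $312$, or a decreasing pattern of length at least three. Then the bounds of Theorems~\ref{main-1} and \ref{main-2} hold for $c_\rho(\sigma)$, uniformly over partitions $\rho\vdash n$ with at most $\ell$ parts.
\end{corollary}

Section~\ref{background} recalls two encodings of pattern-avoiding permutations. Section~\ref{overview} explains the exponents and reduces the main theorems to three propositions. These are proved in Sections~\ref{upper}, \ref{stack-lower}, and \ref{word-lower}. The corollaries are deduced in Section~\ref{applications}.

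\section{Background on Stacks and Words}\label{background}

We compose permutations from right to left. We write $w$ for the reversal $x\mapsto n+1-x$ in whichever $S_n$ is under discussion, and $\ominus$ for the skew sum, which places its first argument above and to the left of its second. The letters $c$ and $C$ denote positive constants that depend at most on $k$ and may change from line to line. The sizes $n$ and $m$ are always assumed large. Random walk encodings such as those below were used by Hoffman, Rizzolo, and Slivken to study fixed points and scaling limits of typical pattern-avoiding permutations \cite{HRS1,HRS2}.

\subsection{Stacks}

Given integers $\xi_1,\xi_2,\ldots\ge0$, put $U_y:=\xi_1+\dots+\xi_y$ and $Z_y:=U_y-y$. Begin with a stack holding the nonpositive integers. At time $y$, push $U_{y-1}+1,\dots,U_y$ in this order, pop the top element $x$, and set $\beta(x):=y$. Call $(\xi_1,\dots,\xi_n)$ \textit{admissible} if all $Z_y\ge0$ and $Z_n=0$. This construction is a bijection from admissible sequences to the $231$-avoiding $\beta\in S_n$ \cite[\S2.2.1]{K}. The pushes and pops form a Dyck word. Reading it backward, with pushes and pops exchanged, gives the word of $w\beta^{-1}w$.

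Under the \textit{free measure}, pushes and pops are fair coin tosses. Equivalently, the $\xi_y$ are independent with $\Pr[\xi_y=j]=2^{-j-1}$. Each admissible sequence then has probability $4^{-n}$. By Hoeffding's maximal inequality,
\begin{equation}\label{height}
\#\{\text{Dyck words of length $2n$ and height greater than $H$}\}\le4^ne^{-H^2/(4n)}.
\end{equation}
Let $\tau_i$ be the number of time steps until $Z$ has first decreased by $i$. The ballot theorem gives $\Pr[\tau_i=j]=\frac{i}{2j-i}\binom{2j-i}{j}2^{-(2j-i)}$ for $j\ge i\ge1$. This is at most $Cij^{-3/2}e^{-ci^2/j}$, and $\tau_i=j$ forces $\xi_j=0$. Hence
\begin{equation}\label{ballot}
\Pr[\tau_i=j]\le C\min(i^{-2},j^{-1}),\qquad \sum_{i\ge1}\Pr[\tau_i=j]\le\frac12,\qquad \Pr[\tau_1=j]\ge cj^{-3/2}.
\end{equation}

\subsection{Words}

We refer to the elements of $[k]$ as \textit{colors}. For words $a,b\in[k]^n$, let $A_p(x)$ and $B_p(x)$ count the letters of color $p$ among the first $x$ letters of $a$ and of $b$. If $a$ and $b$ have the same content, they \textit{encode} the permutation $\pi$ that sends the position of the $j$th $p$ in $a$ to the position of the $j$th $p$ in $b$. The permutations obtained in this way are the unions of $k$ increasing subsequences, which are exactly those avoiding the decreasing pattern of length $k+1$. The reversed words encode $w\pi w$.

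A \textit{switch} exchanges two adjacent letters of different colors. A switch at positions $x,x+1$ multiplies $\pi$ by the transposition $(x\;\,x+1)$, on the right if it is made in $a$ and on the left if it is made in $b$.

\section{Proof Overview}\label{overview}

The following heuristic explains the exponents, although the proofs do not rely on it. To be a cycle, a permutation must have no short cycles, and these become rarer as its graph moves away from the diagonal (or antidiagonal). Reaching distance $h$ costs a factor $\exp(-h^2/n)$. For a stack, cycles then occur with density $h^{-3/2}$, and balancing $h^2/n$ against $nh^{-3/2}$ gives $n^{1/7}$. For words, short cycles occur in clusters, about one for every $h$ positions, and balancing $h^2/n$ against $n/h$ gives $n^{1/3}$.

The upper bounds come from making this count of short cycles precise.

\begin{proposition}\label{upper-prop}
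Let $(\Gamma,\vartheta)=(4,\frac17)$ if $\sigma\in\{132,231\}$, and let $(\Gamma,\vartheta)=(k^2,\frac13)$ if $\sigma$ is monotone of length $k+1\ge3$. For some $c>0$, at most $\Gamma^n\exp(-cn^\vartheta)$ of the $\sigma$-avoiding permutations in $S_n$ have at most $cn^\vartheta$ cycles.
\end{proposition}

\noindent
The lower bounds are harder, because cycles of all lengths must be excluded at no greater cost. For stacks, we bound the probability of closing a cycle uniformly over all possible histories.

\begin{proposition}\label{stack-prop}
Put $h(y):=\min(y,m-y)^{4/7}$. There is a constant $m_0\ge1$ with the following property. If $\gamma\in S_m$ fixes the last $m_0$ points and satisfies $\gamma(y)\le y+h(y)/10$ for all $y$, then $\gamma\beta$ is an $m$-cycle for at least $4^m\exp(-Cm^{1/7})$ of the $231$-avoiding $\beta\in S_m$.
\end{proposition}

\noindent
For words, we force every cycle to wind slowly around a circle. We then express the probability of a single cycle as a determinant, which we estimate through the overlap of two random walks.

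\begin{proposition}\label{word-prop}
Let $k\ge2$ and $r\in\{1,2\}$. There are at least $k^{2rm}\exp(-Cm^{1/3}(\log m)^{11})$ tuples $(\pi_1,\dots,\pi_r)$ in $S_m$ such that each $\pi_i$ is a union of $k$ increasing subsequences and $\pi_r\cdots\pi_1$ is an $m$-cycle.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{main-1} and \ref{main-2}]
By symmetry we may ignore $213$ and $312$. The upper bounds follow from Proposition~\ref{upper-prop}. The lower bound for $231$ is Proposition~\ref{stack-prop} with $\gamma$ the identity, and the lower bound for decreasing patterns is Proposition~\ref{word-prop} with $r=1$.

For the remaining patterns, suppose that $\pi_1,\pi_2\in S_m$ have cyclic product. Then $F:=w\pi_1\ominus\pi_2w$ is a $2m$-cycle, because it interchanges the two halves of $[2m]$ and $F^2$ restricts to $\pi_2\pi_1$ on $[m]$. Similarly, $w\pi_1\ominus1\ominus\pi_2w$ consists of a $2m$-cycle and the fixed point $m+1$. Exchanging its entries in positions $m$ and $m+1$ gives a $(2m+1)$-cycle $F'$. Each of $F$ and $F'$ determines $(\pi_1,\pi_2)$.

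If both $\pi_i$ are unions of $k$ increasing subsequences, then $F$ is a union of $k$ decreasing subsequences. So is $F'$, since the central point may be put in a different subsequence from its left neighbor. Proposition~\ref{word-prop} with $r=2$ now gives the lower bound for increasing patterns.

Finally, suppose that $\pi_1^{-1}$ and $\pi_2$ avoid $231$ and that $\pi_1(m)=m$. Then $F$ and $F'$ are skew sums of $132$-avoiding permutations (the exchange creates a summand $12$), so they avoid $132$. It suffices to find $4^m\exp(-C(\log m)^2)$ choices of $\gamma=\pi_1$ to which Proposition~\ref{stack-prop} applies. Cut $[m]$ into $O(\log m)$ intervals. Give the first and last a large constant length, and give every other one a length $\ell$ that exceeds a large constant but is at most its distance from either end. Let $\pi_1^{-1}$ be the identity on the first and last intervals. On each other interval, let it be given by a Dyck word of height at most $\ell^{4/7}/10$. There are at least $4^\ell\ell^{-2}$ such words by \eqref{height}. Since $\pi_1(y)\le U_y=y+Z_y$, the resulting $\pi_1$ has the required properties.
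\end{proof}

\section{Finding short cycles}\label{upper}

In this section we prove Proposition~\ref{upper-prop}.

\subsection{The patterns $231$ and $132$}

Run two stack processes $\xi$ and $\xi^*$. A \textit{coincidence} is a time at which they pop the same integer. Let $\xi$ encode $\beta$. If $\xi^*\equiv1$, then a coincidence is a fixed point of $\beta$. If $\xi^*$ encodes $w\beta^{-1}w$, then a coincidence at time $y$ means that $y$ lies in a cycle of length at most two of the $132$-avoiding permutation $\beta w$.

\begin{lemma}\label{coincidence}
Let $\xi$ be free, and let $\xi^*$ be either an independent copy or identically $1$. Condition on any history up to time $t$ with $Z_t,Z_t^*\ge0$, and put $g:=|Z_t-Z^*_t|$. Then a coincidence occurs in $(t,t+3g+1]$ with probability at least $c(g+1)^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $U_t-U_t^*=g$. For bounded $g$, it suffices that the next $g+1$ values of $\xi$ be $0,\dots,0,1$ and that those of $\xi^*$ all be $1$.

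For large $g$, let $Y$ be the set of $y\in(t+2g,t+5g/2]$ with $\xi_y^*\ge1$. At such a time the second process pops $x_y:=U_y^*$, and $x_y$ is strictly increasing in $y\in Y$. By the law of large numbers, with probability at least $1/2$ we have $|Y|\ge g/5$ and $U_t<x_y\le U_t+7g/4$ for all $y\in Y$. Fix such a $\xi^*$.

Let $E_y$ be the event that the first process pushes $x_y$ no later than time $t+2g$ and pops it at time $y$. The first requirement has probability at least $1/2$. Given that the push occurs at time $y_0$, the second has probability $\Pr[\tau_1=y-y_0+1]\ge cg^{-3/2}$. The events $E_y$ are disjoint: if $E_y$ and $E_{y'}$ both held with $y<y'$, then at time $t+2g$ the element $x_{y'}$ would lie above $x_y$, and it would be popped first. Summing over $Y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper-prop} for $231$ and $132$]
Put $H:=n^{4/7}$. By \eqref{height}, we may discard Dyck words of height greater than $H$. In any other word, the first $\lfloor n/4\rfloor$ time steps read from the left and from the right involve disjoint letters. The number of words to be counted is therefore at most $4^n$ times the probability, in the setting of Lemma~\ref{coincidence}, that up to time $n/4$ both heights stay in $[0,H]$ and there are few coincidences.

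Apply the lemma on consecutive time intervals. While the heights stay in $[0,H]$, we can make at least $cn/H$ trials, each succeeding with conditional probability at least $cH^{-1/2}$. Since $nH^{-3/2}=n^{1/7}$, Chernoff's bound shows that there are at least $cn^{1/7}$ coincidences, apart from an event of probability $\exp(-cn^{1/7})$. Each cycle accounts for at most two coincidences.
\end{proof}

\subsection{Monotone patterns}

Put $r=1$ if $\sigma$ is decreasing and $r=2$ if it is increasing. Every $\sigma$-avoiding permutation equals $\pi$ (if $r=1$) or $w\pi$ (if $r=2$), where $\pi$ is encoded by some pair $(a,b)$. Set $(a^1,b^1):=(a,b)$, and if $r=2$, let $(a^2,b^2)$ be the reversed words. Because $(w\pi)^2=(w\pi w)\pi$, an orbit of $w\pi$ uses the two pairs alternately. We examine only the first $n/3$ letters of these $2r$ words. When $(a,b)$ is uniform on $[k]^n\times[k]^n$, these letters are independent and uniform.

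List the elements of $[r]\times[k]$ as $(i_j,p_j)$, for $1\le j\le rk$, so that $i_j\equiv j\pmod r$. A \textit{slot} is a sequence of integers $z_0,\dots,z_{rk}=z_0$ satisfying
\[
A^{i_j}_{p_j}(z_{j-1})=B^{i_j}_{p_j}(z_j)\qquad(1\le j\le rk).
\]
To \textit{fill} it, insert $p_j$ into $a^{i_j}$ after position $z_{j-1}$ and into $b^{i_j}$ after position $z_j$, for every $j$. Letters inserted at the same place are ordered by the index of $z$ modulo $rk$. The two new copies of $p_j$ have the same rank, so they are matched to each other. The $\sigma$-avoiding permutation thus gains one cycle of length $rk$, and its old cycles are only relabeled. Slots lying in disjoint intervals can be filled simultaneously.

\begin{lemma}\label{slot}
Condition on the first $t$ letters of all the words. Put $h_p^i:=A_p^i(t)-B_p^i(t)$ and $h:=\max_{i,p}|h_p^i|$. Then $(t,t+C(h+1)]$ contains a slot with probability at least $c$.
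\end{lemma}

\begin{proof}
We may assume that $h$ exceeds a large constant, since this can be arranged by prescribing boundedly many letters. Put $L:=20k^2h$, $v_p^i:=h_p^i/h$, and $\phi(s):=\min(s,L-s)$. Fix a small $\delta>0$. Consider the event that for all $i$, $p$, and $0\le s\le L$, both $A_p^i(t+s)-A_p^i(t)$ and $B_p^i(t+s)-B_p^i(t)$ lie within $\delta\sqrt h$ of
\[
\frac sk-\frac{v_p^i\,\phi(s)}{\sqrt h}.
\]
We have $\sum_pv_p^i=0$ and $|v_p^i|\le1$. By Donsker's theorem and compactness, the probability of this event is bounded below. Assume that it occurs.

Let $T_p^i(x)$ be the least $y$ with $B_p^i(y)=A_p^i(x)$. This map is nondecreasing, and $|T_p^i(x)-x|\le2kh$ whenever $x\in[t+2kh,t+L-2kh]$. If $x$ and $T_p^i(x)$ lie in the same half of $[t,t+L]$, then
\[
T_p^i(x)-x=\frac{h_p^i+O(\delta\sqrt h)}{1/k\mp v_p^i/\sqrt h}=kh_p^i\pm k^2(v_p^i)^2\sqrt h+O(\delta\sqrt h),
\]
with the upper signs in the first half and the lower signs in the second. Let $G$ be the composite of the maps $T_{p_j}^{i_j}$, taken in order. The terms $kh_p^i$ cancel, and $\sum_{i,p}(v_p^i)^2\ge1$. For small $\delta$ we therefore have $G(x)>x$ at $x=t+L/4$ and $G(x)<x$ at $x=t+3L/4$. Since $G$ is nondecreasing, the largest $z$ between these points with $G(z)\ge z$ is a fixed point. Its successive images form a slot.
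\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper-prop} for monotone patterns]
Put $H:=n^{2/3}$. The probability that some $|A_p^i-B_p^i|$ exceeds $H$ is at most $\exp(-cn^{1/3})$. Until this happens, we can apply Lemma~\ref{slot} on consecutive intervals of length $O(H)$. Hence all but $k^{2n}\exp(-cn^{1/3})$ pairs $(a,b)$ have $M:=\lfloor cn^{1/3}\rfloor$ slots in disjoint intervals.

Put $j:=\lfloor M/(4ek^{2rk})\rfloor$. Let $\mathcal A$ be the set of pairs that have $M$ such slots and give a permutation with at most $j$ cycles. Fix $M$ slots for each pair, and fill any $j$ of them. The result is a pair of words of length $n+jrk$ whose permutation has at most $2j$ cycles. Naming the $j$ new cycles recovers both the original pair and the chosen slots. Thus
\[
|\mathcal A|\binom Mj\le4^jk^{2n+2jrk}.
\]
Since $\binom Mj\ge(M/j)^j$, we obtain $|\mathcal A|\le k^{2n}e^{-j}$.
\end{proof}

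\section{Building cycles with a stack}\label{stack-lower}

We now prove Proposition~\ref{stack-prop}. Extend $\gamma$ by the identity outside $[m]$, and run the stack process for $\beta$. Popping $x$ at time $y$ reveals the arrow $x\to\gamma(y)$ of $\gamma\beta$. Each element $x$ on the stack is the end of a maximal path of revealed arrows, which may be trivial. If this path starts at $x_0$, call $\gamma^{-1}(x_0)$ the \textit{deadline} of $x$.

Popping $x$ \textit{closes} a cycle exactly when it is popped at its deadline. If some other element $x'$ is popped at that time, then the two paths are joined and $x$ inherits the deadline of $x'$. There is no other way for a deadline to change.

\begin{lemma}\label{deadline}
Suppose that at time $t$ we have $\gamma(y)\le U_t$ for all $y\le t^*$. Then no element pushed after time $t$ closes a cycle by time $t^*$. Moreover, let $x$ be the $d$th element from the top at time $t$, and let $s\ge1$. Under the free measure, the conditional probability that $x$ closes a cycle at a time in $[t+s,t^*]$ is at most $C\min(d^{-2},s^{-1})$.
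\end{lemma}

\begin{proof}
An element pushed after time $t$ receives no arrow by time $t^*$, so its deadline is later than $t^*$. This proves the first claim.

Let $f(d,s)$ be the supremum of the probability in question over all $\gamma$, $t$, $t^*$, and histories satisfying the hypothesis. Put $f(d):=f(d,1)$ and $f(0):=1$. Suppose that $x$ has deadline $t+j\le t^*$. If the element popped at that time was pushed after time $t$, then $x$ inherits a deadline later than $t^*$. Hence $x$ can close a cycle only if $\tau_i=j$ for some $i\le d$. If $i<d$, then $x$ is left at depth $d-i$, and the hypothesis still holds because $U$ is nondecreasing. The probability that $x$ closes a cycle by time $t^*$ is therefore at most
\begin{equation}\label{recursion}
\sum_{i=1}^d\Pr[\tau_i=j]\,f(d-i).
\end{equation}

We claim that $f(d)\le Ad^{-2}$ for all $d\ge1$ when $A$ is a large constant. Use induction on $d$ together with \eqref{ballot}. The terms of \eqref{recursion} with $i\le d/4$ contribute at most $\frac12A(3d/4)^{-2}=\frac89Ad^{-2}$. The others contribute at most
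\[
Cd^{-2}\Bigl(1+\sum_{d'\ge1}\min(1,A/d'^2)\Bigr)\le C\sqrt A\,d^{-2},
\]
where $C$ does not depend on $A$. This proves the claim, and in particular $\sum_df(d)<\infty$.

Next, we show by induction on $s$ that $f(d,s)\le A'/s$ for all $d$. If $j\ge s/4$, then \eqref{recursion} is at most $Cj^{-1}\sum_df(d)\le C/s$. If $j<s/4$, then $x$ must survive time $t+j$. The probability is then at most $\frac12\sup_{d'}f(d',s-j)\le\frac23A'/s$. This completes the induction for large $A'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stack-prop}]
We will choose a small constant $\eta$ and a large integer $D$, and then a large integer $y_1$. Put $m_0:=2y_1$ and $\ell(t):=\lfloor\eta h(t)^{3/2}\rfloor$. Call the history at time $t$ \textit{good} if $Z$ has stayed positive since time $1$, no cycle has closed, and $|Z_t-h(t)|\le\sqrt{\ell(t)}$.

To begin, prescribe $\xi_1=\lceil h(y_1)\rceil+1$ and $\xi_2=\dots=\xi_{y_1}=1$. The element popped at time $y\le y_1$ exceeds $\gamma(y')$ for all $y'\le y$, so it closes no cycle. The history at time $y_1$ is good.

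Now take any good history at a time $t\in[y_1,m-2y_1]$, and write $h=h(t)$ and $\ell=\ell(t)$. We claim that the history at time $t+\ell$ is good with conditional probability bounded below. Prescribe $\xi_{t+1}=D+1$, which has probability $2^{-D-2}$, and let the remaining steps be free. During this stage the function $h(\cdot)$ changes by $O(\ell h^{-3/4})=O(\sqrt{\eta\ell})$, and $\sqrt\ell=o(h)$. By the central limit theorem and Kolmogorov's inequality, there is an absolute constant $p_0>0$ such that, for large $y_1$, the following holds with probability at least $p_0$: the walk $Z$ stays in $[0.9h,1.1h]$, and it ends within $\sqrt{\ell(t+\ell)}$ of $h(t+\ell)$.

Put $H:=\lfloor h/10\rfloor$. At any time $t'$ of the stage with $Z_{t'}\ge0.9h$, Lemma~\ref{deadline} applies with $t^*=t'+2H$. Applied at time $t$, it shows that the elements pushed at time $t+1$ close no cycle by time $t+2H$. Applied at time $t+1$, it then bounds the probability of a closure by time $t+1+H$ by $\sum_{d>D}Cd^{-2}\le C/D$. For each later block $(t'+H,t'+2H]$, the lemma applied at time $t'$ gives the bound
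\[
\sum_{d\ge1}C\min(d^{-2},H^{-1})\le CH^{-1/2}.
\]
There are at most $\ell/H$ such blocks. The probability that $Z$ stays in $[0.9h,1.1h]$ and a cycle closes is thus at most $C/D+C\eta$. We choose $D$ and $\eta$ to make this less than $p_0/2$, which proves the claim.

Repeat until the time $t$ satisfies $y_1\le m-t<2y_1$. The number of stages is $O(\sum_{0<y<m}h(y)^{-3/2})=O(m^{1/7})$, so we arrive at a good history with probability at least $\exp(-Cm^{1/7})$.

From this point on $\gamma$ is the identity, and we prescribe the boundedly many remaining steps. While $Z\ge2$, take $\xi_y=0$ unless this would close a cycle, in which case take $\xi_y=1$. The latter choice closes no cycle and moves the deadline of the top element to $y+Z_{y-1}\ge y+2$, so the next step can have $\xi=0$. Hence $Z$ reaches $1$ within $2Z_t<y_1$ steps. After that, take $\xi_y=1$ until time $m-1$, and take $\xi_m=0$. The resulting sequence is admissible, and only its last pop closes a cycle. Since every admissible sequence has probability $4^{-m}$, the proposition follows.
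\end{proof}

\section{Building cycles with words}\label{word-lower}

This section proves Proposition~\ref{word-prop}.

\subsection{A determinant for the probability of a single cycle}

Let $\Pi_0$ be a permutation of a set $\Omega$ of size $N$. Fix two families of transpositions, each consisting of pairwise disjoint ones. Let $S$ and $S'$ be the products of independent, uniformly random subsets of these families. Put $\Pi:=S'\Pi_0S$ and $P(x,y):=\Pr[\Pi(x)=y]$. The matrix $P$ is doubly stochastic, and its nonzero entries are at least $1/4$. We write $P_V$ for its principal submatrix on $V\subseteq\Omega$.

Part (i) of the next lemma is a form of the BEST theorem \cite{BEST}. Its proof uses the rank-one averaging familiar from \cite{MSS}. Part (ii) uses the standard factorization of a determinant into Green's functions \cite[Chapter~9]{LL}.

\begin{lemma}\label{det}
Let $o\in\Omega$.
\begin{itemize}
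\item[(i)] We have $\Pr[\Pi\text{ is an $N$-cycle}]=\det(I-P_{\Omega\setminus\{o\}})$.
\item[(ii)] Suppose that the undirected graph of $P$ is connected. Then the Markov chain $P$ hits $o$ in expected time at most $4N^2$ from every state. Moreover, for every $W\subseteq\Omega\setminus\{o\}$,
\[
\Pr[\Pi\text{ is an $N$-cycle}]\ge(4N^2)^{-|\Omega\setminus W|}\det(I-P_W).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For a permutation matrix $\Pi$, the determinant $\det(I-\Pi_{\Omega\setminus\{o\}})$ is $0$ if some cycle misses $o$, and it is $1$ otherwise. The matrix of $S$ has the form $I-\sum_j\eta_jv_jv_j^{\mathsf T}$ with independent fair bits $\eta_j$, and the same holds for $S'$. Thus $\Pi$ is affine in each bit with a coefficient of rank one, so the determinant is affine in each bit. Its expectation is its value when all bits equal $1/2$, which proves (i).

A doubly stochastic matrix with connected graph is irreducible, and the mean return time to each state is $N$. If $P(x,y)>0$, the mean time to hit $x$ from $y$ is therefore at most $4N$. Summing along a path gives the bound $4N^2$. Now add the points of $\Omega\setminus(W\cup\{o\})$ to $W$ one at a time. By Cramer's rule, adding $x$ to $V$ divides the determinant by the expected number of visits to $x$, starting from $x$, before the chain leaves $V\cup\{x\}$. This number is at most $4N^2$.
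\end{proof}

\subsection{Words that wind}

We construct $r$ pairs of words $(a^i,b^i)$ of length $m$, indexed by $i\in\Z/r$ and encoding permutations $\pi_i$. Let $\Omega:=\Z/r\times[m]$ and $\Pi_0(i,x):=(i+1,\pi_i(x))$. Then $\Pi_0$ is a single cycle exactly when the product of the $\pi_i$ is. We call $(i,x)$ a \textit{site} in \textit{layer} $i$. It carries the letters $a^i_x$ and $b^{i-1}_x$.

Put $K:=\lceil\log m\rceil^2$, $t_0:=K^4$, and $\mu_p:=2p-k-1$ for $p\in[k]$. Given an integer $T$ and a real number $\lambda\in[1,2]$, define
\[
d(u):=\frac{u(T-u)}{T},\qquad \hat B_p(t):=2\left\lfloor\int_0^t\bigl(\lambda d(u)^2-K\mu_pd(u)\bigr)\,du\right\rfloor,\qquad X(t):=\sum_p\hat B_p(t)
\]
for integers $t$. Choose $T\asymp m^{1/3}$ and $\lambda$ so that $X(T-t_0)-X(t_0)=m-K^9+O(1)$. Also put
\[
\hat A_p(t):=\hat B_p(t+\mu_p)+q_p(t),
\]
where the integers $q_p(t)$ are as equal as possible subject to $\sum_p\hat A_p(t)=X(t)$.

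We only use values of $t$ within $O(1)$ of $[t_0,T-t_0]$. For these, $d=d(t)\ge K^4/3$. Since $|d'|\le1$ and $\sum_p\mu_p=0$, Taylor expansion gives
\begin{equation}\label{design}
\begin{gathered}
L_t:=X(t)-X(t-1)=2k\lambda d^2+O(d),\qquad q_p(t)=\kappa Kd+O(d),\\
\hat A_p(t)-\hat A_p(t-1),\quad \hat B_p(t)-\hat B_p(t-1)\ =\ L_t/k-2K\mu_pd+O(d),
\end{gathered}
\end{equation}
where $\kappa:=\frac2k\sum_p\mu_p^2$. Each word consists of a left end, then \textit{windows} of the even lengths $L_t$ for $t_0<t\le T-t_0$, and then a right end. Each end has length $K^9/2+O(1)$. The sites in the windows form the \textit{bulk} $W$.

\textit{The ends.} Put $h_p:=\hat A_p(t_0)-\hat B_p(t_0)=O(K^8)$. Each $a^i$ begins with $\max(h_p,0)$ copies of every color $p$, and each $b^i$ begins with $\max(-h_p,0)$ copies. These initial pieces have equal lengths. The rest of the left end is the periodic word $12\cdots k12\cdots$ in both. The right end is a periodic part followed by final pieces, which are defined in the same way from $\hat B_p(T-t_0)-\hat A_p(T-t_0)$.

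\textit{The windows.} In window $t$, the contents of $a^i$ and $b^i$ will be the increments of $\hat A$ and $\hat B$ in \eqref{design}. In particular, $a^i$ and $b^i$ have the same total content. Let $\nu:=-\E\min(\mu_p,\mu_{p'})>0$ for independent uniform colors $p$ and $p'$, and put $\epsilon:=\nu/(8k)<1/8$. The first $2\lfloor(1-\epsilon)L_t/2\rfloor$ positions of a window form its \textit{free part}. Fill all free parts with independent uniform letters. Then fill the rest of each window with a uniformly random arrangement of the letters still needed (arbitrarily, if this is impossible).

Call the words \textit{typical} if both of the following hold:
\begin{itemize}
\item[(i)] In every interval of $\ell$ positions of a free part, each color occurs $\ell/k$ times, up to an error of $\sqrt\ell\log m$.
\item[(ii)] In the rest of each window, the running count of each color stays within $d\log m$ of the linear interpolation between its end values.
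\end{itemize}
Under (i), the last $\ell\asymp d^2$ positions of a window must receive $\ell/k+O(Kd)$ letters of each color. By Stirling's formula, there are at least $k^\ell e^{-CK^2}$ ways to arrange them. Hence
\begin{equation}\label{atom}
\text{each typical system of words has probability at most }k^{-2rm}e^{CK^2T}.
\end{equation}
By Hoeffding's inequalities for sampling with and without replacement \cite{H}, the words are typical with probability $1-o(1)$.

\textit{The switches.} Divide each window into consecutive pairs of sites, called \textit{dominoes}. We allow a switch in the $a$-word at every domino whose two $a$-letters differ. In each periodic part, we allow switches in the $a$-word at positions $\{1,2\},\{3,4\},\dots$ and in the $b$-word at positions $\{2,3\},\{4,5\},\dots$. Making each allowed switch with probability $1/2$ gives a random permutation $\Pi$ and a matrix $P$ as in Lemma~\ref{det}. Note that $P$ depends on the random words.

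The periodic part of one end in one layer is connected in the graph of $P$, because of its switches. Each initial or final piece is mapped into the periodic part at the same end of the next layer, and so is most of the periodic part itself. The left ends of all layers therefore lie in one component, as do the right ends.

From a bulk site, the chain $P$ follows one of the $a$-letters of its domino, whose color we call the \textit{color} of the step. For a site in window $t$, define its \textit{phase} $\theta\in[0,1)$ to be the fraction of the window that precedes its domino, and its \textit{coordinate} to be $u:=t-1+\theta$. Put $\omega:=\kappa/(2\lambda)$.

\begin{lemma}\label{step}
Suppose that the words are typical. A step of color $p$ between bulk sites with coordinates $u$ and $u'$ satisfies
\[
u'-u=\mu_p+(1+o(1))\,\frac{\omega K}{d(u)}.
\]
A step from the bulk can enter an end only from the $k+1$ windows nearest to it.
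\end{lemma}

\begin{proof}
Let $\varphi(\theta):=\max(0,(\theta-1+\epsilon)/\epsilon)$, and define
\[
\bar B_p(t-1+\theta):=\hat B_p(t-1)+\theta L_t/k+\varphi(\theta)\bigl(\hat B_p(t)-\hat B_p(t-1)-L_t/k\bigr).
\]
Define $\bar A_p$ from $\hat A_p$ in the same way. By \eqref{design}, the function $\bar B_p$ has slope $(2\lambda+o(1))d^2$, and
\[
\bar A_p(u)=\bar B_p(u+\mu_p)+\kappa Kd+O(d).
\]
By typicality, in the bulk the counting functions $A_p^i$ and $B_p^i$ equal $\bar A_p$ and $\bar B_p$ plus a common constant, up to an error of $O(d\log m)=o(Kd)$. A step joins two letters of equal rank, and both claims follow.
\end{proof}

Thus each step in the bulk advances the phase by $(1+o(1))\omega K/d$ modulo $1$, whatever its color. This corresponds to $\Theta(Kd)$ positions of a window. One full turn takes $(1+o(1))d/(\omega K)$ steps, during which $d$ changes only by a factor $1+o(1)$.

\subsection{Connectivity and overlap}

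The next two lemmas use the same exploration. Reveal the dominoes of all free parts in order of increasing phase, breaking ties in a fixed way. At each domino, reveal the $b$-letters before the $a$-letters.

A walker that departs from window $t$ with color $p$ knows the rank of its letter, because the contents of earlier windows are prescribed. It is \textit{in flight} toward window $t+\mu_p$ of the next layer until the $b$-letter of that color and rank is revealed. It then lands and departs again. We stop the exploration if a walker heads out of the bulk, or if the revealed letters have no typical completion. By Lemma~\ref{step}, a walker always lands on a domino that had not been revealed when it departed. The $a$-letters that it finds there are therefore uniform and independent of the past.

\begin{lemma}\label{connected}
With probability $1-o(1)$, the words are typical and the graph of $P$ is connected.
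\end{lemma}

\begin{proof}
Call a bulk site \textit{early} if its phase is at most $2\omega K/d$. Start a walker at an early site, and let it always choose the available color with smaller $\mu_p$. In the exploration, the increments of its window index are independent and bounded, with mean $-\nu$. An exponential supermartingale shows that, except with probability $e^{-cK}$, the sum of the first $j$ increments is at most $K-\nu j/2$ for every $j$. By a union bound, we may assume this for every early starting site. We may also assume the symmetric statement for the walker that chooses the larger $\mu_p$.

Put $J:=d/(\omega K)\ge cK^3$. In one turn, the first walker makes $(1-\epsilon+o(1))J$ steps from free parts and $(\epsilon+o(1))J$ other steps. Unless it enters an end, it reaches an early site, and its window index has changed by at most
\[
K+1-\tfrac\nu2(1-\epsilon-o(1))J+k(\epsilon+o(1))J<0.
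\]
Along the way, its index never exceeds the initial value by more than $K+1$. Iterating from an early site in the middle of the bulk, we obtain a path to the left end. By symmetry there is also a path to the right end, so the two ends are connected. Iterating from any other early site leads to one of the ends. Finally, every bulk site leads to an early site or to an end.
\end{proof}

For a bulk site $x$ of phase at most $1/2$, let $G(x,y)$ be the probability that the chain $P$ started at $x$ visits $y$ before it leaves the bulk or its phase exceeds $3/4$. Then
\[
\mathcal I(x):=\sum_yG(x,y)^2
\]
is the expected number of sites visited by both of two independent walkers, given the words.

\begin{lemma}\label{overlap}
We have $\E[\mathcal I(x)\mathbf 1_{\mathrm{typical}}]\le CK^3$.
\end{lemma}

\begin{proof}
Explore with two walkers $(x_j)$ and $(x'_{j'})$, and let $d$ be the value at $x$. A walker that departs alone has a uniform color. Two walkers that depart from the same domino have uniform colors, and these differ with probability $\frac12(1-\frac1k)\ge\frac14$.

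Suppose that two steps of the same color end in the same layer and window, at distance $\Delta'$. They then start in a common layer and window, at some distance $\Delta$. The two intervals contain equally many letters of that color, up to $O(1)$. Typicality therefore gives $\sqrt\Delta\le\sqrt{\Delta'}+C\log m$. If we trace back from a common site through at most $K$ pairs of equally colored steps, the distance consequently stays below $\Lambda:=CK^3$.

Call $(j,j')$ a \textit{close pair} if $x_j$ and $x'_{j'}$ lie in the same layer and window at distance at most $\Lambda$. Since $\Lambda=o(Kd)$, each index belongs to at most one close pair, and the close pairs are ordered in the same way by both indices. Call a close pair \textit{new} if it is $(0,0)$ or if the two steps leading to it have different colors. Tracing back from a common site, we either reach a new close pair in fewer than $K$ steps, or find $K$ consecutive close pairs from each of which the walkers depart with equal colors.

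At the moment when the second walker of a close pair departs (or both depart together), the conditional probability of equal colors is at most $3/4$. The second alternative thus has probability at most $m(3/4)^K$, and it contributes $o(1)$ to the expectation. Each new close pair accounts for at most $K$ common sites. It remains to show that the expected number of new close pairs is $O(K^2)$.

Let $M$ be the difference between the indices of the two walkers' target windows, updated whenever there is a departure. This is a martingale that starts at $0$, has bounded increments, and is updated $O(d/K)$ times. Each increment is a nonzero integer with conditional probability at least $1/4$. Hence the submartingale $|M|$ gains at least $1/4$ in conditional expectation at each update from $0$. Since the final value of $|M|$ has expectation $O(\sqrt{d/K})$, the expected number of updates after which $M=0$ is also $O(\sqrt{d/K})$.

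Consider a new close pair other than $(0,0)$, and look at the later of the two departures leading to it. Just after this departure, both walkers are in flight toward the same layer and window, with colors $p\ne p'$. In particular, $M=0$. The first walker will land on the $i$th unrevealed $p$ of that window, and the second on the $i'$th unrevealed $p'$, where $i$ and $i'$ are already known. By Lemma~\ref{step} and typicality, a close landing requires $i\ge cKd$. It also requires that the number of unrevealed letters $p'$ before the $i$th unrevealed $p$ be within $\Lambda$ of $i'$. If we extend the free part to an infinite independent sequence, this number is negative binomial with parameters $i$ and $1/2$, so its atoms have size $O(i^{-1/2})$. The expected number of new close pairs is therefore at most
\[
1+C\sqrt{d/K}\cdot\frac{\Lambda}{\sqrt{Kd}}=O(K^2).\qedhere
\]
\end{proof}

\subsection{Estimating the determinant}

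\begin{proof}[Proof of Proposition~\ref{word-prop}]
Assume for the moment that the words are typical. All $P$-predecessors of a bulk site $y$ lie in one domino, unless they lie in an end. For $s\in[0,1]$, let $\Sigma_s$ be the set of bulk sites $y$ with predecessors in the bulk such that the step into $y$ carries the phase from below $s$ to at least $s$, modulo $1$. In particular, $\Sigma_1=\Sigma_0$.

For $0\le s<s'\le1$ and $x\in\Sigma_s$, let $R_{s,s'}(x,y)$ be the probability that the chain started at $x$ stays in the bulk until its phase, followed continuously, is at least $s'$, and that it is then at $y\in\Sigma_{s'}$. We have $R_{s,s'}R_{s',s''}=R_{s,s''}$. The row sums of $R_{s,s'}$ are at most $1$. So are its column sums, as we see by following the chain $P^{\mathsf T}$ from $y$ back to $\Sigma_s$. Thus each $R_{s,s'}$ is a contraction on $\ell^2$.

Let $s_0\in\{0,\frac14\}$. By the contraction property, the Hilbert--Schmidt norm of $R_{s_0,s}$ is nonincreasing in $s$. Each site $y$ belongs to $\Sigma_s$ for a set of $s$ of measure $O(K/d)$. Therefore
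\[
\|R_{s_0,s_0+1/4}\|_{\HS}^2\le4\int_{s_0}^{s_0+1/4}\|R_{s_0,s}\|_{\HS}^2\,ds\le C\sum_{x\in\Sigma_{s_0}}\frac{K}{d}\,\mathcal I(x),
\]
where $d$ is evaluated at $x$. The set $\Sigma_{s_0}$ is contained in the deterministic set of sites with phase in $[s_0,s_0+2\omega K/d]$, which has $O(Kd)$ sites in each window. By Lemmas~\ref{connected} and \ref{overlap} and Markov's inequality, the following event has probability at least $1/2$: the words are typical, the graph of $P$ is connected, and
\begin{equation}\label{hs}
\|R_{0,1/4}\|_{\HS}^2+\|R_{1/4,1/2}\|_{\HS}^2\le CK^5T.
\end{equation}
Call such a system of words \textit{good}, and fix one.

The phase strictly increases along every path in $W\setminus\Sigma_0$, so $P_{W\setminus\Sigma_0}$ is nilpotent. The matrix of first returns to $\Sigma_0$ within $W$ is $R:=R_{0,1}=R_{0,1/4}R_{1/4,1/2}R_{1/2,1}$. Taking a Schur complement, we obtain
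\[
\det(I-P_W)=\det(I-R)=\exp\Bigl(-\sum_{j\ge1}\frac{\tr R^j}{j}\Bigr).
\]
By \eqref{hs}, the contraction property, and the Cauchy--Schwarz inequality, $\tr R^j\le CK^5T$ for all $j\ge1$. Choose $o$ in an end, and put $N:=rm$. The hitting time bound of Lemma~\ref{det}(ii) gives $\tr R^j\le N2^{-\lfloor j/(8N^2)\rfloor}$, so the terms with $j>N^3$ sum to $O(1)$. Hence $\det(I-P_W)\ge\exp(-CK^5T\log m)$. Since $|\Omega\setminus W|=O(K^9)$, Lemma~\ref{det}(ii) yields
\begin{equation}\label{fraction}
\Pr[\Pi\text{ is an $N$-cycle}]\ge\exp\bigl(-Cm^{1/3}(\log m)^{11}\bigr).
\end{equation}

By \eqref{atom}, there are at least $\frac12k^{2rm}e^{-CK^2T}$ good systems. The \textit{class} of a good system consists of all systems obtained from it by allowed switches, and any two classes are equal or disjoint. In each class, the fraction of systems that give a single cycle is bounded below by \eqref{fraction}. These classes therefore contain at least $k^{2rm}\exp(-Cm^{1/3}(\log m)^{11})$ systems that give a single cycle.

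It remains to pass from words to permutations. Because the $\mu_p$ are distinct integers, Lemma~\ref{step} shows that $\Pi$ determines the color of every step between two bulk sites. It thus determines all but $O(K^9)$ letters. Each tuple $(\pi_1,\dots,\pi_r)$ has been counted at most $k^{O(K^9)}$ times, and this factor is absorbed by the constant $C$.
\end{proof}

\section{Applications}\label{applications}

\begin{proof}[Proof of Corollary~\ref{bc-cor}]
By Theorem~\ref{main-1}, we have $\log c_n(\sigma)=n\log4-\Theta(n^{1/7})$. By Theorem~\ref{main-2} with $k=2$, we have $\log c_n(\sigma')=n\log4-n^{1/3+o(1)}$. Subtracting gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lis-cor}]
Let $u_n$ be the number of $\pi\in S_n$ with $\lis(\pi)\le k$. The ratio in question is $n\,c_n(12\cdots(k+1))/u_n$. Regev \cite{R} proved that $u_n$ is asymptotic to a constant multiple of $k^{2n}n^{-(k^2-1)/2}$, so the claim follows from Theorem~\ref{main-2}.
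\end{proof}

\begin{proof}[Proof of Corollary~\ref{class-cor}]
Inversion preserves cycle type, so we may ignore $312$. The upper bounds follow from Proposition~\ref{upper-prop}. For the lower bounds, note that a direct sum of $\sigma$-avoiding permutations avoids $\sigma$. Hence $c_\rho(\sigma)\ge\prod_ic_{\rho_i}(\sigma)$. Apply Theorem~\ref{main-1} or \ref{main-2} to the large parts of $\rho$. For the bounded parts it suffices that $c_j(\sigma)\ge1$, which holds because the $j$-cycle with one-line notation $j\,1\,2\cdots(j-1)$ avoids both $231$ and $321$.
\end{proof}

\end{document}
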